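\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mes}{mes}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\vk}{\varkappa}
\newcommand{\vr}{\varrho}
\newcommand{\head}[1]{\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\par\medskip\textsc{#1.}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Selberg's Formulas for Gram's Law without Sums over Gram Points}

{\small\textbf{Annotation.} A short unconditional proof is given of Selberg's formulas connected with Gram's law, in the uniform short-interval form due to Korolev. It starts from the explicit formula and Karatsuba's density theorem, and assumes no mean value theorem for $S(t)$. The constants in the resulting error terms are absolute.}

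\head{\S 1. Introduction}

Let $\vr=\beta+i\gamma$ run through the complex zeros of $\zeta(s)$, counted with multiplicity, and let $0<\gamma_1\le\gamma_2\le\ldots$ be their positive ordinates. Let $\vth(t)$ be the continuous branch of $\arg\bigl(\pi^{-it/2}\Gamma(\frac14+\frac{it}2)\bigr)$ with $\vth(0)=0$, and let $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$ have its usual meaning. The number $N(t)$ of ordinates between $0$ and $t$ is given by the Riemann--von Mangoldt formula
\begin{equation}\label{RvM}
N(t)=\varphi(t)+S(t),\qquad \varphi(t)=\frac{\vth(t)}{\pi}+1,\qquad S(t)=O(\ln t).
\end{equation}
The function $\varphi$ increases for $t>7$, and the Gram point $t_m>7$ is defined by $\varphi(t_m)=m$.

\st{Definition} If $t_{m-1}<\gamma_n\le t_m$, then $\Delta_n=m-n$.

\medskip
Gram \cite{Gram} found that $\Delta_n=0$ for $n\le15$, and Hutchinson \cite{Hut} found the first exceptions to this `law'. In 1946 Selberg \cite{Sel1} announced that, for fixed $k\ge1$ and $L=\ln\ln N$,
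\begin{equation}\label{Sel}
\sum_{n\le N}\Delta_n^{2k}=\frac{(2k)!}{k!}\frac{NL^k}{(2\pi)^{2k}}+O(NL^{k-1/2}),\qquad
\sum_{n\le N}\Delta_n^{2k-1}=O(NL^{k-1}).
\end{equation}
Proofs were given by Korolev \cite{K2,K3,K4}. The main result of \cite{K3} (Theorem 6 there) is the following. Let $0<\vep<10^{-3}$, $\alpha=\frac{27}{82}$, $N\ge N_1(\vep)$, $N^{\alpha+0.9\vep}\le M\le N^{\alpha+\vep}$ and $1\le k\le\sqrt L$. Then
\begin{align}
&\sum_{N<n\le N+M}\Delta_n^{2k}=\frac{(2k)!}{k!}\frac{ML^k}{(2\pi)^{2k}}\bigl(1+\theta(10A)^{k+1}L^{-1/2}\bigr),\label{even}\\
&\Bigl|\sum_{N<n\le N+M}\Delta_n^{2k-1}\Bigr|\le e^9(Bk)^kML^{k-1},\label{odd}
\end{align}
where $|\theta|\le1$, $A=e^{21}\vep^{-1.5}$ and $B=A^2e^{-8}$. We prove this theorem with $2\cdot54^k$ in place of $(10A)^{k+1}$ and $2k^{k-1}$ in place of $e^9(Bk)^k$.

The proofs in \cite{K2} and \cite{K3} rest on the moments of $S(t)$ at the Gram points. These were calculated in \cite{K1} by carrying Selberg's theory of $S(t)$ \cite{Sel2} over to sums over the $t_n$. The passage to $\Delta_n$ is made in \cite{K2} by a counting lemma. In \cite{K3} it is made by estimating the moments of $S(t_n+0)-S(t_{n-1}+0)$ and certain alternating sums.

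Our argument needs no sums over Gram points. It also dispenses with Selberg's approximate formula for $\zeta'/\zeta$ and with numerical values of the intermediate constants. It has three steps.

1. The explicit formula gives $-S$ as a short sum over prime powers plus a sum $R$ over zeros.

2. The same formula, with a positive kernel, bounds $R$ and a primitive of $R$ at once. After one integration by parts, $R$ contributes less than the error terms in (\ref{Sel}). This is why $\vep$ disappears from the constants.

3. A telescoping identity turns the moments of $-S$ into those of $\Delta_n$, up to rounding.

Apart from textbook facts, we quote only Karatsuba's density theorem. It is the source of the exponent $\frac{27}{82}$. It concerns only zeros off the critical line, and so is empty on the Riemann hypothesis.

Several of the ideas are borrowed. The comparison of $S(t)$ with a sum over primes, and the use of a parameter adapted to the zeros near $t$, are Selberg's \cite{Sel2}. Our $m(t)$ is a substitute for his $\sigma_{x,t}$, and Theorems 1 and 2 reprove a variant of his approximation theorem (see \cite{Kar,KK} for short intervals). Formulas akin to Theorem 1 occur in \cite{Tsang,GHK}. Kernels of exponential type are used to count zeros, on the Riemann hypothesis, in \cite{GG}. Lemma 4 is a rigorous form of Fujii's use of integrals of the type $\int S^{2k}\,dS$, which is discussed in the introduction to \cite{K2}. We claim no priority for that lemma; in particular, we have seen only the abstract of \cite{K4}.

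The auxiliary statements are collected in \S 2. Steps 1 and 2 occupy \S 3, and step 3 is made in \S 4.

In what follows $\vep$ is fixed, $N\ge N_1(\vep)$ is large, and the integers $M,k,j$ satisfy
\[
N^{\alpha+0.9\vep}\le M\le N,\qquad 1\le k\le\sqrt L,\qquad j\in\{2k-1,\,2k\}.
\]
Implied constants depend at most on $\vep$, and all estimates are uniform in $M$ and $k$. We put
\[
r=\tfrac14\sqrt{kL},\qquad \vk_{2k-1}=0,\qquad
\vk_{2k}=\frac{(2k)!}{k!}\frac{L^k}{(2\pi)^{2k}}=(2k-1)!!\Bigl(\frac{L}{2\pi^2}\Bigr)^k.
\]
Note that $k=o(r)$. Since $(k/e)^k\le(2k-1)!!\le k^k$, we have
\begin{equation}\label{kappa}
(kL/54)^k\le\vk_{2k}\le(0.91r)^{2k}.
\end{equation}
Let $T=\gamma_N$, $T+H=\gamma_{N+M}$ and $I=[T,T+H]$. By (\ref{RvM}) and Stirling's formula, $T\sim2\pi N/\ln N$, $H\le2T$, $\int_I\varphi'=M+O(\ln N)$, and $\varphi'=\frac1{2\pi}\ln T+O(1)$ on $I$. Hence
\begin{equation}\label{H}
H\ge T^{\alpha+\vep/2},\qquad \frac{\varphi'(t)}{M}=\frac1H\Bigl(1+O\Bigl(\frac1{\ln T}\Bigr)\Bigr)\quad(t\in I).
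\end{equation}
Finally, $\langle f\rangle=H^{-1}\int_If(t)\,dt$ and $\|f\|_q=\langle|f|^q\rangle^{1/q}$.

\head{\S 2. Auxiliary lemmas}

\st{Lemma 1} \emph{Let $w$ be a real even Lipschitz function vanishing outside $[-1,1]$. Suppose that $K(z)=\frac1{2\pi}\int w(u)e^{izu}du$ is $O((1+|z|)^{-2})$ in every horizontal strip. Then for real $t$ and $\mu>0$}
\begin{multline*}
\sum_\vr K\bigl(\mu(t-\gamma)+i\mu(\beta-\tfrac12)\bigr)=2\RRe K\Bigl(\mu t+\frac{i\mu}2\Bigr)
+\frac1{\pi\mu}\int_{-\infty}^{\infty}K(u)\,\vth'\Bigl(t+\frac u\mu\Bigr)du\\
-\frac1{\pi\mu}\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,w\Bigl(\frac{\ln n}{\mu}\Bigr)\cos(t\ln n).
\end{multline*}

This is the Guinand--Weil explicit formula for the test function $z\mapsto K(\mu(t-z))$; see \cite[Theorem 12.13]{MV} or \cite[Lemma 1]{GG}. It holds unconditionally.

\st{Lemma 2} \emph{For $0<\delta<10^{-3}$ there is $c=c(\delta)\in(0,1)$ with the following property. If $U\ge U_0(\delta)$, $H_1=U^{\alpha+\delta}$ and $\sigma\ge\frac12$, then the number of zeros with $\beta>\sigma$ and $|\gamma-U|<H_1$ is $O_\delta\bigl(H_1U^{-c(\sigma-1/2)}\ln U\bigr)$.}

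\medskip
This is Karatsuba's density theorem \cite{Kar}; see also \cite{KK}. An explicit version, with $c=\delta/5$, is quoted in \cite[\S 1]{Sim}.

We take $c=c(\vep/2)$ and set
\[
\lambda=\frac{c\ln T}{100k},\qquad x_\vr=x_\vr(t)=\lambda(t-\gamma),\qquad y_\vr=\lambda(\beta-\tfrac12).
\]
Then $\lambda$ exceeds any fixed power of $L$, and $e^{8k\lambda}/H\le T^{-1/5}$. Cover $J=[T-T^{1/4},T+H+T^{1/4}]$ by intervals of Lemma 2 with total length $O(H)$. As the zeros are symmetric about the critical line, we get
\begin{equation}\label{dens}
\#\{\vr:\ \gamma\in J,\ |y_\vr|>u\}\ll k\lambda He^{-100ku}\qquad(u\ge0).
\end{equation}

From now on $w$ is a fixed smooth even function with $0\le w\le1$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $[-1,1]$. We write $K$ for its transform, as in Lemma 1, and put
\[
V(t)=\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n\,\ln n}\,w\Bigl(\frac{\ln n}\lambda\Bigr)\sin(t\ln n).
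\]

\st{Lemma 3} (a) \emph{If $0<\mu\le\lambda$ and $-1\le b(n)\le1$, then the sum}
\[
P(t)=\frac1\mu\sum_{n\le e^\mu}b(n)\frac{\Lambda(n)}{\sqrt n}\cos(t\ln n)
\]
\emph{satisfies $\|P\|_{4k}\ll k$. In particular, $\|V'\|_{4k}\ll\lambda k$.}

(b) \emph{We have $\langle V^j\rangle=\vk_j+O(k^3r^{j-2})$ and $\|V\|_{2k}\le0.92r$.}

\st{Proof} We use the standard comparison with independent variables. Both $P$ and $V$ have the form $D(t)=\RRe\sum a(n)n^{it}$, where $n\le e^\lambda$ runs over prime powers and $|a(n)|\le1$. Let the $\xi_p$ be independent and uniform on the unit circle, and put
\[
Y_p=\RRe\sum_{\nu\ge1}a(p^\nu)\xi_p^\nu,\qquad Y=\sum_pY_p.
\]
For $l\le4k$, expand $D^l$ as a combination of terms $(n_1/n_2)^{it}$ with $n_1,n_2\le e^{l\lambda}$. The moduli of the coefficients have sum at most $e^{l\lambda}$. The terms with $n_1=n_2$ add up to $\E Y^l$. For the others $|\langle(n_1/n_2)^{it}\rangle|\le2e^{l\lambda}/H$. Thus
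\[
\langle D^l\rangle=\E Y^l+O(T^{-1/5}).
\]

(a) Here $\E Y_p=0$ and $Y_p\ll(\ln p)/(\mu\sqrt p)$, so that
\[
\E e^{\pm Y}=\prod_{p\le e^\mu}\Bigl(1+O\Bigl(\frac{\ln^2p}{\mu^2p}\Bigr)\Bigr)\ll1.
\]
Hence $\E Y^{4k}\le(4k)!\,\E\cosh Y\ll(4k)!$, which gives (a).

(b) Here $Y_p\ll p^{-1/2}$, and $Y_p$ changes sign when $\xi_p$ is conjugated. So the odd moments of $Y_p$ and of $Y$ vanish. Put $v_p=\E Y_p^2$. By Mertens' theorem,
\[
v=\sum_pv_p=\frac{\ln\lambda+O(1)}{2\pi^2}=\frac{L+O(\ln2k)}{2\pi^2}.
\]
For complex $|z|\le1$ we have $\E e^{zY_p}=e^{v_pz^2/2}(1+O(p^{-2}))$. Therefore $\E e^{zY}=e^{vz^2/2}\sum_{l\ge0}f_lz^{2l}$, where $f_0=1$, and $f_l\ll1$ by Cauchy's inequality. Comparing the coefficients of $z^{2k}$, we find
\begin{align*}
\E Y^{2k}=(2k)!\sum_{l=0}^kf_l\frac{(v/2)^{k-l}}{(k-l)!}
&=\frac{(2k)!}{k!}\Bigl(\frac v2\Bigr)^k\Bigl(1+O\Bigl(\frac kv\Bigr)\Bigr)\\
&=\vk_{2k}\Bigl(1+O\Bigl(\frac{k\ln2k}{L}\Bigr)\Bigr).
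\end{align*}
Now (b) follows from (\ref{kappa}) and $L=16r^2/k$. \hfill$\square$

\head{\S 3. On mean values of the function $\boldsymbol{S(t)}$}

The whole influence of the zeros will be controlled by the single sum
\[
Q(t)=\sum_\vr\frac{e^{|y_\vr|}}{(1+|x_\vr|)^3}.
\]

\st{Theorem 1} \emph{There is a real function $R$, with an indefinite integral $R_1$, such that on $I$}
\[
-S(t)=V(t)+R(t)+O(\lambda^{-2}),\qquad |R(t)|+\lambda|R_1(t)|\ll Q(t).
\]
(At the jumps, $N(t)$ and $S(t)$ are the means of their one-sided limits.)

\st{Proof} Integration by parts gives $K(x+iy)\ll e^{|y|}(1+|x|)^{-5}$. For each $y$, the function $\RRe K(x+iy)$ is even in $x$, and its integral is $w(0)=1$ by Fourier inversion. Hence
\[
h(x,y)=\int_0^x\RRe K(u+iy)\,du-\tfrac12\sgn x
\]
is odd in $x$ and is $O(e^{|y|}(1+|x|)^{-4})$. Being odd, it has integral zero, and so
\[
g(x,y)=\int_{-\infty}^xh(u,y)\,du\ll e^{|y|}(1+|x|)^{-3}.
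\]
Thus $R(t)=\sum_\vr h(x_\vr,y_\vr)$ and $R_1(t)=\lambda^{-1}\sum_\vr g(x_\vr,y_\vr)$ obey the stated bound.

Take real parts in Lemma 1 with $\mu=\lambda$, multiply by $\lambda$ and integrate from $0$ to $t$. The left side becomes
\[
R(t)-R(0)+\frac12\sum_\vr\bigl(\sgn(t-\gamma)+\sgn\gamma\bigr)=R(t)+N(t),
\]
because conjugate zeros cancel in $R(0)$. On the right, the first term gives $1+2h(\lambda t,\lambda/2)=1+O(T^{-1})$ and the third gives $-V(t)$. The second gives
\[
\frac1\pi\int_{-\infty}^\infty K(u)\Bigl(\vth\Bigl(t+\frac u\lambda\Bigr)-\vth\Bigl(\frac u\lambda\Bigr)\Bigr)du=\frac{\vth(t)}\pi+O(\lambda^{-2}),
\]
since $K$ is even, $\vth$ is odd and $\vth''$ is bounded. It remains to compare with (\ref{RvM}). \hfill$\square$

\st{Theorem 2} \emph{The estimate $\|Q\|_{2k}\ll k$ holds.}

\st{Proof} The weight $w_0(u)=\max(1-|u|,0)^2$ has the transform
\[
K_0(z)=\frac{2(z-\sin z)}{\pi z^3}.
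\]
Clearly $K_0(x)\gg(1+|x|)^{-2}$ for real $x$, and $K_0'(x+iy)\ll e^{|y|}(1+|x|)^{-3}$. Integrating $K_0'$ from $x$ to $x+iy$, we find an absolute constant $\eta\in(0,1)$ such that
\begin{equation}\label{pos}
\RRe K_0(x+iy)\gg(1+|x|)^{-2}\quad\text{whenever}\quad e^{|y|}-1\le\eta(1+|x|).
\end{equation}

We rescale the zeros until all of them lie in this region. For $t\in I$, let $m=m(t)$ be the least positive integer such that
\begin{equation}\label{m}
e^{|y_\vr|}-1\le\eta(m+|x_\vr|)\quad\text{for all }\vr.
\end{equation}
Since $e^{|y_\vr|}\le e^{\lambda/2}\le T^{1/200}$, we have $m\le T$. By convexity $e^{|y|/m}-1\le(e^{|y|}-1)/m$, so (\ref{pos}) applies to every point $(x_\vr+iy_\vr)/m$. Also, (\ref{m}) gives $e^{|y_\vr|}\le2m(1+|x_\vr|)$. Therefore
\[
Q(t)\le2m\sum_\vr\Bigl(1+\frac{|x_\vr|}m\Bigr)^{-2}\ll m\sum_\vr\RRe K_0\Bigl(\frac{x_\vr+iy_\vr}m\Bigr).
\]
Evaluate the last sum by Lemma 1, with the weight $w_0$ and $\mu=\lambda/m\ge T^{-1}$. The first term is $\ll e^{\mu/2}(1+\mu t)^{-2}\ll1$. The second is $\ll\mu^{-1}\ln T\ll mk$, because $\vth'(u)\ll\ln(2+|u|)$. The third is a sum $P_m(t)$ of the kind treated in Lemma 3(a). So
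\begin{equation}\label{Q}
Q(t)\ll m\bigl(mk+|P_m(t)|\bigr)\quad\text{on}\quad E_m=\{t\in I:\ m(t)=m\}.
\end{equation}

Let $m\ge2$ and $t\in E_m$. Then some zero violates (\ref{m}) with $m-1$ in place of $m$. This zero satisfies
\[
|y_\vr|>u_m:=\ln(1+\eta(m-1)),\qquad |t-\gamma|<\frac{e^{|y_\vr|}}{\eta\lambda}<T^{1/4}.
\]
Grouping such zeros by the condition $u_m+l<|y_\vr|\le u_m+l+1$ and using (\ref{dens}), we get
\[
\frac{\mes E_m}H\ll k\sum_{l\ge0}e^{(1-100k)(u_m+l)}\ll ke^{-16ku_m}\le k(\eta m)^{-16k}.
\]
Thus $(H^{-1}\mes E_m)^{1/(4k)}\ll m^{-4}$, and this is trivially true for $m=1$ as well. By (\ref{Q}), the inequalities of Minkowski and Cauchy, and Lemma 3(a),
\[
\|Q\|_{2k}\ll\sum_{m\le T}m\bigl(mk+\|P_m\|_{4k}\bigr)m^{-4}\ll k.\tag*{$\square$}
\]

\st{Corollary} \emph{We have $\langle(-S)^j\rangle=\vk_j+O(k^4r^{j-2})$ and $\|S\|_{2k}\le0.95r$.}

\st{Proof} By Theorems 1 and 2, $\|R\|_{2k}+\lambda\|R_1\|_{2k}\ll k=o(r)$. Hence $\|V\|_{2k}+\|R\|_{2k}+1\le0.95r$, which proves the second assertion. By Taylor's formula and H\"older's inequality,
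\[
\langle(-S)^j\rangle=\langle(V+R)^j\rangle+O(k\lambda^{-2}r^{j-1})
=\langle V^j\rangle+j\langle V^{j-1}R\rangle+O(k^4r^{j-2}).
\]
Integration by parts gives
\[
\langle V^{j-1}R\rangle=\frac1H\,V^{j-1}R_1\Big|_T^{T+H}-(j-1)\langle V^{j-2}V'R_1\rangle,
\]
the last term being absent for $j=1$. The trivial bounds $|V|\le e^\lambda$ and $Q\ll e^\lambda\ln T$ show that the boundary term is $O(T^{-1/5})$. The last term is
\[
\ll kr^{j-2}\|V'\|_{2k}\|R_1\|_{2k}\ll k^3r^{j-2}
\]
by Lemma 3(a). Lemma 3(b) completes the proof. \hfill$\square$

\head{\S 4. The moments of the quantities $\boldsymbol{\Delta_n}$}

Put $d_n=\varphi(\gamma_n)-n$. The definition of $\Delta_n$ says exactly that
\begin{equation}\label{round}
\Delta_n=\lceil d_n\rceil.
\end{equation}
From $N(\gamma_n-0)<n\le N(\gamma_n+0)$ and (\ref{RvM}) we get $d_n\ll\ln\gamma_n$.

\st{Lemma 4} \emph{For every polynomial $F$,}
\[
\int_IF'(-S(t))\,\varphi'(t)\,dt=\sum_{N<n\le N+M}\int_0^1F'(d_n+u)\,du+F(d_{N+M})-F(d_N).
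\]

\st{Proof} For $\gamma_{n-1}<t<\gamma_n$ we have $-S(t)=\varphi(t)-n+1$. So the integral over this interval equals $F(d_n+1)-F(d_{n-1})$. This remains true if $\gamma_{n-1}=\gamma_n$, when both quantities vanish. Now sum over $N<n\le N+M$. \hfill$\square$

\st{Theorem 3} \emph{Let $N\ge N_1(\vep)$, $N^{\alpha+0.9\vep}\le M\le N$ and $1\le k\le\sqrt L$. Then, with $|\theta|\le1$,}
\begin{align*}
&\sum_{N<n\le N+M}\Delta_n^{2k}=\frac{(2k)!}{k!}\frac{ML^k}{(2\pi)^{2k}}\bigl(1+2\theta\cdot54^kL^{-1/2}\bigr),\\
&\Bigl|\sum_{N<n\le N+M}\Delta_n^{2k-1}\Bigr|\le2k^{k-1}ML^{k-1}.
\end{align*}
\emph{In particular, \textup{(\ref{even})} and \textup{(\ref{odd})} hold.}

\st{Proof} Choose an integer $n\in(N,N+M]$ and a number $u\in[0,1]$ uniformly and independently, and put $X=d_n+u$. Apply Lemma 4 with $F(x)=x^{j+1}/(j+1)$ and divide by $M$. The two boundary values of $F$ are at most $e^{O(kL)}=T^{o(1)}$ in modulus. By (\ref{H}) we obtain
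\[
\E X^j=\langle(-S)^j\rangle+O\Bigl(\frac{\|S\|_{2k}^j}{\ln T}+T^{-1/5}\Bigr).
\]
The Corollary now gives
\[
\E X^j=\vk_j+O(k^4r^{j-2}),\qquad (\E X^{2k})^{1/(2k)}\le0.96r\le r-1.
\]
By (\ref{round}), $|\Delta_n-X|\le1$. Hence
\[
|\E\Delta_n^j-\E X^j|\le j\,\E(|X|+1)^{j-1}\le jr^{j-1}.
\]
Since $j\le4^{j-1}$, $k^4\ll4^{j-1}$ and $r\ge\frac14\sqrt L\to\infty$, it follows that for $N\ge N_1(\vep)$
\[
\Bigl|\frac1M\sum_{N<n\le N+M}\Delta_n^j-\vk_j\Bigr|\le\Bigl(j+O\Bigl(\frac{k^4}r\Bigr)\Bigr)r^{j-1}\le2(4r)^{j-1}=2(kL)^{(j-1)/2}.
\]
For $j=2k-1$ this is the second assertion. For $j=2k$ the right side is at most $2\cdot54^kL^{-1/2}\vk_{2k}$ by (\ref{kappa}), which is the first. \hfill$\square$

\st{Remark} Selberg's formulas (\ref{Sel}) follow at once. Apply Theorem 3 to those blocks $\lceil N/2^{l+1}\rceil<n\le\lceil N/2^l\rceil$, $l\ge0$, that lie above $\sqrt N$. On them $\ln\ln n=L+O(1)$. For the remaining $O(\sqrt N)$ terms use $\Delta_n\ll\ln N$.

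\end{document}
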